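\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Logarithmic modules and Zhu's products]
{Construction of logarithmic modules from a derivation of Zhu's products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69; Secondary 17B68, 81R10}
\keywords{vertex algebras, logarithmic modules, Zhu's products, screening
operators, logarithmic intertwining operators}

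\begin{abstract}
We give a short proof of the theorem of Adamovi\'c and Milas which produces
logarithmic modules from a weight one vector $v$ of a vertex operator
superalgebra. On the kernel of $v_0$, the operator
$D=v_1-\frac12v_2+\frac13v_3-\cdots$ is a derivation of Zhu's products, and the
axioms of a module can be written in terms of these products alone. The
deformed module is the pullback of the original one along the automorphism
$e^D$. The only calculation is the summation of a binomial series. Twisted
modules and logarithmic intertwining operators are covered by the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Irrational vertex algebras, such as the triplet algebra $\cW(p)$, have modules
on which $L(0)$ is not semisimple, and it is a basic problem to realize these
logarithmic modules explicitly. A general method was found by Adamovi\'c and
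Milas \cite{AM}. They take a primary vector $v$ of weight one with commuting
modes, and deform the vertex operators on a module by Li's operator
$\Delta(v,x)$. Their main result \cite[Theorems 2.1 and 2.2]{AM} states that
this gives a module for every vertex subalgebra annihilated by $v_0$. It also
states that, if $L(0)$ was semisimple before the deformation, then the new
module is logarithmic exactly when $v_0$ is not semisimple on it.

The substance of this result is the Jacobi identity for the deformed operators.
For this, \cite{AM} refers to \cite{Li97} and \cite{DLM}, where one establishes
the formula
\begin{equation}\label{li}
\Delta(v,x)Y(a,z)=Y(\Delta(v,x+z)a,z)\Delta(v,x)
\end{equation}
and then carries it through the delta functions of the Jacobi identity. Huang
\cite{Hu} extended this approach to nonsemisimple $v_0$. The shortest argument
known to us is due to Li (\cite[Remarks 3.8 and 3.9]{Li05} and
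\cite[Section 3]{Li10}), and builds on the pseudo-derivations of Etingof and
Kazhdan \cite{EK}. Li tensors the vertex algebra with a commutative vertex
algebra of functions of $x$, and obtains $\Delta(v,x)$ by exponentiating the
zero mode of $v\otimes\log x$. He then shows, by a delta function substitution,
that modules extend to the tensor product. In all of these proofs $\Delta(v,x)$
is an operator-valued function, and one has to follow the shift of its argument
in \eqref{li}.

Here we show that on $\Ker v_0$ the variable $x$ is not needed. If the modes
$a(m)$ are indexed by the amount by which they lower the weight, the deformation
is simply
\[
\widetilde a(m)=(e^Da)(m),\qquad D=v_1-\tfrac12v_2+\tfrac13v_3-\cdots .
\]
With this indexing, the axioms of a module involve only Zhu's products, and $D$
is an ordinary locally nilpotent derivation of these products
(Lemma \ref{der}). So the theorem is an instance of the fact that the pullback
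of a representation along an automorphism is a representation. The proof uses no
auxiliary vertex algebra, no logarithmic variable and no delta function
calculus. The price is that we use the grading, which Li's more general theory
does not require. The complete argument is in Section \ref{construction}, and it
assumes nothing beyond the axioms and their standard consequences.

The ingredients have a history. The products are those of Zhu \cite{Zhu}, and
their use together with the weight-indexed Borcherds identity is familiar from
the theory of Zhu's algebra; see \cite{DK} and \cite{vE}. Formula \eqref{comm}
below is the infinitesimal form of \eqref{li} at $x=1$ (cf.\ \cite{EK},
\cite{Li05}). Arakawa \cite{Ar} used the operator $\Delta(v,1)$, together with
\eqref{li}, to compare the Zhu algebras attached to two conformal vectors. The
idea of viewing a logarithmic deformation as the exponential of an outer
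derivation goes back to \cite{FFHST}. Our contribution is the observation that
the Leibniz rule for the single operator $D$, which can be checked directly,
already implies the whole theorem.

In Section \ref{lattice} we apply the formula for $\widetilde a(m)$ to the
algebras $\cW(p,p')$ and $\cW(p)$. In Section \ref{intertwining} we deduce from
the same lemma the results of \cite[Section 9]{AM} on logarithmic intertwining
operators.

\section{Construction of logarithmic modules via Zhu's products}
\label{construction}

Our references for vertex superalgebras are \cite{Kac} and \cite{LL}. Let
$(V,Y,\one,\omega)$ be a vertex operator superalgebra. Its weights lie in
$\frac12\Z$ and are bounded below. Fix an even vector $v\in V$ such that
\begin{align}
&[v_n,v_m]=0 \qquad (n,m\in\Z), \label{c1}\\
&L(n)v=\delta_{n,0}v \qquad (n\ge0). \label{c2}
\end{align}
Let $\sigma$ be an automorphism of $V$ of finite order with $\sigma v=v$. The
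choice $\sigma=1$ gives untwisted modules, and the parity involution gives the
twisted modules used in \cite{AM}. We call $a\in V$ \emph{homogeneous} if it has
a parity $|a|$, has a weight $\wt a$, and satisfies
$\sigma a=e^{2\pi\sqrt{-1}\rho_a}a$ for some $\rho_a\in\Q$. Its \emph{sector} is
the coset $[a]=\rho_a-\wt a+\Z$.

Put $K=\Ker_Vv_0$. The derivation $v_0$ preserves parity and weight and commutes
with $\sigma$, so $K$ is a vertex subalgebra spanned by homogeneous vectors. By
\eqref{c1}, it is stable under every $v_n$. Li's operator is
\begin{equation}\label{delta}
\Delta(v,x)=x^{v_0}\exp\Big(\sum_{i\ge1}\frac{(-1)^{i-1}}{i}\,v_i\,x^{-i}\Big).
\end{equation}
We apply it only to $K$, where $x^{v_0}=1$.

Recall that a weak $\sigma$-twisted $V$-module is a space $M$ with fields
$Y_M(a,x)=\sum_{r\in\rho_a+\Z}a_rx^{-r-1}$, linear in $a$, such that
$Y_M(\one,x)=1$ and the Jacobi identity holds. The coefficients of the Jacobi
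identity are the Borcherds identities
\[
\sum_{j\ge0}\binom rj(a_{n+j}b)_{r+s-j}
=\sum_{j\ge0}(-1)^j\binom nj
\big(a_{r+n-j}b_{s+j}-\epsilon\, b_{s+n-j}a_{r+j}\big),
\]
where $n\in\Z$, $r\in\rho_a+\Z$, $s\in\rho_b+\Z$ and $\epsilon=(-1)^{n+|a||b|}$.
They imply the Virasoro relations and the $L(-1)$-derivative property.

We now index the modes by weight. For homogeneous $a$, define $a(m)$ and
\emph{Zhu's products} $*_{m,n}$, where $m\in\Q$ and $n\in\Z$, by
\[
Y_M(a,x)=\sum_{m}a(m)\,x^{-m-\wt a},\qquad
a*_{m,n}b=\Res_z\,z^n(1+z)^{\wt a+m-1}Y(a,z)b,
\]
and extend both linearly in $a$. Put $r=m+\wt a-1$ and $s=k+\wt b-1$. Then
$a*_{m,n}b=\sum_j\binom rj a_{n+j}b$. Since $a_{n+j}b$ has weight
$\wt a+\wt b-n-j-1$, we also have $(a_{n+j}b)_{r+s-j}=(a_{n+j}b)(m+n+k)$ for
every $j$. Hence the module axioms read as follows.
\begin{itemize}
\item[(M1)] We have $\one(m)=\delta_{m,0}$. The operator $a(m)$ has the parity
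of $a$, vanishes for $m\notin[a]$, and kills any given vector of $M$ for large
$m$.
\item[(M2)] For $m\in[a]$, $k\in[b]$ and $n\in\Z$,
\begin{multline*}
(a*_{m,n}b)(m+n+k)\\
=\sum_{j\ge0}(-1)^j\binom nj
\big(a(m+n-j)\,b(k+j)-\epsilon\, b(k+n-j)\,a(m+j)\big).
\end{multline*}
\end{itemize}
The weights of $a$ and $b$ no longer appear explicitly. So, by linearity, (M1)
and (M2) remain valid when each of $a$ and $b$ is a sum of homogeneous vectors
of a common parity and sector. The same description applies to $K$-modules.

Define
\[
D=\sum_{i\ge1}\frac{(-1)^{i-1}}{i}\,v_i .
\]
The operator $v_i$ is even, commutes with $\sigma$, and lowers weights by the
integer $i$. Thus $D$ is locally nilpotent and preserves parity and sector.
Moreover, $DK\subseteq K$ and $D\one=0$.

\begin{lemma}\label{der}
For $a\in K$, $b\in V$ and any product $*=*_{m,n}$, we have
\[
D(a*b)=(Da)*b+a*(Db),\qquad e^D(a*b)=(e^Da)*(e^Db).
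\]
\end{lemma}

\begin{proof}
We may assume that $a$ is homogeneous. Since $v_0a=0$, the commutator formula
gives
\[
[v_i,Y(a,z)]=\sum_{j=1}^{i}\binom ij z^{i-j}\,Y(v_ja,z)\qquad(i\ge1).
\]
Multiply by $(-1)^{i-1}/i$ and sum over $i$. Using
$\frac1i\binom ij=\frac1j\binom{i-1}{j-1}$ and the binomial series
$\sum_{i\ge j}\binom{i-1}{j-1}(-z)^{i-j}=(1+z)^{-j}$, we obtain
\begin{equation}\label{comm}
[D,Y(a,z)]=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,(1+z)^{-j}\,Y(v_ja,z).
\end{equation}
(On a given vector, each power of $z$ receives only finitely many terms.) Apply
\eqref{comm} to $b$, multiply by $z^n(1+z)^{\wt a+m-1}$, and take the residue.
The left side becomes $D(a*b)-a*(Db)$. The right side becomes $(Da)*b$, because
$\wt(v_ja)=\wt a-j$. This is the first formula. Iterating it gives
$D^l(a*b)=\sum_i\binom li(D^ia)*(D^{l-i}b)$, and the second formula follows.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.1]{AM}}]\label{module}
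Let $\overline V\subseteq\Ker_Vv_0$ be a $\sigma$-stable vertex subalgebra, and
let $(M,Y_M)$ be a weak $\sigma$-twisted $V$-module. Then the operators
\[
\widetilde Y(a,x)=Y_M(\Delta(v,x)a,x)\qquad(a\in\overline V)
\]
make the space $M$ into a weak $\sigma$-twisted $\overline V$-module
$\widetilde M$.
\end{theorem}

\begin{proof}
By restriction, it is enough to treat $\overline V=K$. Let $a\in K$ be
homogeneous, and let $a^{(l)}$ be the component of $e^Da$ of weight $\wt a-l$.
By \eqref{delta}, $\Delta(v,x)a=\sum_lx^{-l}a^{(l)}$. Therefore
$\widetilde Y(a,x)=\sum_{l,m}a^{(l)}(m)\,x^{-m-\wt a}$, so that the modes of
$\widetilde Y$ are
\begin{equation}\label{modes}
\widetilde a(m)=(e^Da)(m).
\end{equation}
They satisfy (M1), since $e^D$ fixes $\one$ and preserves parity and sector. By
Lemma \ref{der}, the identity (M2) for the modes \eqref{modes} and the pair
$a,b$ is exactly the identity (M2) for $M$ and the pair $e^Da,e^Db$.
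\end{proof}

\begin{remark}
The proof used \eqref{c1} only through $[v_0,v_n]=0$, and \eqref{c2} only
through $\wt v=1$. The lower bound on the weights served only to make $D$
locally nilpotent. So the argument also covers the affine example of
\cite[Section 8]{AM}, where the weights are not bounded below but $D^2=0$.
\end{remark}

We turn to the action of the Virasoro algebra. As in \cite{AM}, a module is
called logarithmic if $L(0)$ is not semisimple on it. Condition \eqref{c2} gives
$[L(m),v_n]=-nv_{m+n}$. For $n\ge0$ it follows that
\begin{equation}\label{omega}
v_n\omega=[v_n,L(-2)]\one=n\,v_{n-2}\one=\delta_{n,1}v .
\end{equation}
In particular, $\omega\in K$.

\begin{theorem}[{\cite[Theorem 2.2]{AM}}]\label{main}
In the setting of Theorem \ref{module}, suppose that $\omega\in\overline V$ and
that $L(0)$ is semisimple on $M$. Then $\widetilde M$ is logarithmic if and only
if $v_0$ is not semisimple on $M$.
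\end{theorem}

\begin{proof}
We have $D\omega=v$ by \eqref{omega}, and $Dv=0$ by \eqref{c1}. Thus
$e^D\omega=\omega+v$, and \eqref{modes} gives
\[
\widetilde L(n)=L(n)+v_n .
\]
The operators $L(0)$ and $v_0$ commute. Sums and differences of commuting
semisimple operators are semisimple, so $\widetilde L(0)$ is semisimple if and
only if $v_0$ is.
\end{proof}

If the weight spaces of $M$ are finite-dimensional, then $\widetilde M$ is also
the direct sum of the generalized eigenspaces of $\widetilde L(0)$, because
$\widetilde L(0)$ preserves each weight space.

\begin{remark}
Suppose that $v=L(-1)u$ for a vector $u$ of weight zero fixed by $\sigma$. Then
$v_i=-iu_{i-1}$, so $Da=-u*_{0,0}a$, and (M2) gives $(Da)(k)=-[u(0),a(k)]$. In
general, $D$ stands in for the commutator with the missing constant term of an
antiderivative of $Y_M(v,x)$. In \cite{FFHST} such a term is adjoined by
enlarging the space of states.
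\end{remark}

\section{Logarithmic modules for $\cW(p,p')$ and $\cW(p)$}\label{lattice}

We illustrate the construction in the setting of \cite[Sections 3 and 4]{AM}.
Let $p\ge2$ and $p'\ne p$ be positive integers, and let $L=\Z\alpha$ with
$\langle\alpha,\alpha\rangle=2pp'$. The lattice vertex algebra $V_L$ is given
the conformal vector for which $e^{l\alpha}$ has weight $pp'l^2-(p-p')l$. Put
\[
\cV_i=V_{L+i\alpha/2p'}\oplus V_{L+i\alpha/2p'-\alpha/p}
\qquad(0\le i\le 2p'-1).
\]
Then $\cV_0$ is a vertex operator algebra and each $\cV_i$ is a $\cV_0$-module.
The vertex operators are the lattice ones, except that the second summand of
$\cV_0$ acts as zero on the second summand of $\cV_i$.

The vector $v=e^{-\alpha/p}\in\cV_0$ is primary of weight one, and $v_nv_m=0$ on
every $\cV_i$. So \eqref{c1} and \eqref{c2} hold, and \eqref{modes} reduces to
\[
\widetilde a(m)=a(m)+(Da)(m).
\]
The subalgebra $\overline{V_L}=\Ker_{V_L}v_0$ contains $\cW(p,p')$, and it is
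the triplet algebra $\cW(p)$ when $p'=1$. The following statements are contained
in \cite[Corollary 4.1 and Theorem 5.1]{AM}.

\begin{corollary}
\begin{enumerate}
\item[(i)] Each $\widetilde{\cV_i}$ is a logarithmic module for $\overline{V_L}$
and for $\cW(p,p')$.
\item[(ii)] For $p'=1$, the $\cW(p)$-module $\widetilde{\cV_1}$ is
$\Z_{\ge0}$-graded. Its top component has the basis
$e^{\alpha/2},\,e^{\alpha/2-\alpha/p}$, and $\widetilde L(0)$ acts on it as a
single Jordan block with eigenvalue $\frac{2-p}4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\lambda\in L+i\alpha/2p'$ such that the integer
$N=\langle\alpha/p,\lambda\rangle$ is positive. Up to a nonzero scalar,
\[
v_0e^\lambda=\Res_x\,x^{-N}
\exp\Big(-\sum_{j\ge1}\frac{\alpha(-j)}{pj}\,x^j\Big)e^{\lambda-\alpha/p}\ne0 .
\]
Since $v_0^2=0$, the operator $v_0$ is not semisimple, and (i) follows from
Theorem \ref{main}.

By \eqref{modes}, $\widetilde a(m)$ lowers the undeformed weight by $m$, so the
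grading of $\cV_1$ is also a grading of $\widetilde{\cV_1}$. For $p'=1$, the
vectors $e^{l\alpha}\in\cV_1$ have $l=n+\frac12$ or $l=n+\frac12-\frac1p$ with
$n\in\Z$, and their weights are $\frac{2-p}4+pn^2\pm n$. The minimum is attained
only at $n=0$. Taking $\lambda=\alpha/2$ and $N=1$ above, we see that $v_0$ maps
$e^{\alpha/2}$ to a nonzero multiple of $e^{\alpha/2-\alpha/p}$. This proves
(ii).
\end{proof}

\section{Deformation of intertwining operators}\label{intertwining}

In this section $\sigma=1$ and $\omega\in\overline V\subseteq K$. A logarithmic
intertwining operator \cite{Mi} is an intertwining operator which may also
depend polynomially on a variable $\log x$. It satisfies the lower truncation
condition and the Jacobi identity separately in each power of $\log x$, and the
$L(-1)$-derivative property with $\frac d{dx}\log x=x^{-1}$. Following
\cite{AM}, let
\[
\Delta_{\log}(v,x)=e^{X(x)},\qquad
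X(x)=v_0\log x+\sum_{i\ge1}\frac{(-1)^{i-1}}{i}\,v_i\,x^{-i}.
\]

\begin{theorem}[{\cite[Theorems 9.1 and 9.2]{AM}}]
Let $M_1,M_2,M_3$ be $V$-modules, with $v_0$ nilpotent on $M_1$, and let $\cY$
be an intertwining operator of type $\binom{M_3}{M_1\ M_2}$. Then
$\widetilde\cY(w,x)=\cY(\Delta_{\log}(v,x)w,x)$ is a logarithmic intertwining
operator of type $\binom{\widetilde{M_3}}{M_1\ \widetilde{M_2}}$ for
$\overline V$.
\end{theorem}

\begin{proof}
For $w\in M_1$, the expression $\Delta_{\log}(v,x)w$ is a polynomial in $x^{-1}$
and $\log x$. This gives lower truncation.

For homogeneous $w$, write $\cY(w,x)=\sum_{k\in\C}w(k)x^{-k-\wt w}$, and define
$a*_{m,n}w$ by means of $Y_{M_1}$. The change of indices made in
Section \ref{construction} turns the Jacobi identity for $\cY$ into (M2), with
$b=w$ and $k\in\C$. As in \eqref{modes}, the coefficient of $(\log x)^l$ in
$\widetilde\cY(w,x)$ has modes $(g_lw)(k)$, where $g_l=v_0^{\,l}e^D/l!$. The
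proof of Lemma \ref{der} applies without change to $b\in M_1$, and $v_0$
commutes with the action of $K$ on $M_1$. Hence
\[
g_l(a*_{m,n}w)=(e^Da)*_{m,n}(g_lw)\qquad(a\in K).
\]
So (M2) for $\cY$ and the pair $e^Da,\,g_lw$ is the required Jacobi identity for
this coefficient of $\widetilde\cY$ and the pair $a,w$.

Finally, $[L(-1),v_i]=-iv_{i-1}$ gives $[L(-1),X(x)]=-X'(x)$. Since $X'(x)$
commutes with $X(x)$, we get
$L(-1)e^{X(x)}+\frac d{dx}e^{X(x)}=e^{X(x)}L(-1)$. The $L(-1)$-derivative
property of $\cY$ now yields
$\frac d{dx}\widetilde\cY(w,x)=\widetilde\cY(L(-1)w,x)$.
\end{proof}

\end{document}
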